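\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\dm}{{\partial M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{The Bartnik conjectures in the limit of \\ large mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any smooth metric and $H$ any smooth positive function on $S^2$. We prove that for all large $\la$ there is an asymptotically flat static vacuum solution on $\bR^3\setminus B^3$ whose boundary metric is exactly $\g$ and whose boundary mean curvature $H_\la$ satisfies $0<H_\la<\la H$ and $H_\la/\la\to H$ in every $L^p$, $p<\infty$. The masses of these solutions are asymptotic to the Bartnik mass of $(\g,\la H)$, whose leading term we compute. Thus the existence and minimization conjectures of Bartnik hold asymptotically, with no symmetry, curvature or smallness assumption on the data.
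\end{abstract}

\maketitle

\section{Introduction}

Bartnik's conjectures \cite{B1}, \cite{B2} predict that the quasi-local mass of a region is the ADM mass of a static vacuum field outside it, and that this field is determined by the metric and mean curvature of the boundary. They ask for a global solution of a nonlinear elliptic boundary value problem, and for a global minimizing property of that solution. This paper treats both questions when the mean curvature is large and the data are otherwise arbitrary.

\medskip

We begin with the definitions. Let $M=\bR^3\setminus B^3$, so that $\dm\simeq S^2$. A static vacuum solution on $M$ is an asymptotically flat (AF) metric $g$ together with a function $u>0$, tending to $1$ at infinity, such that
\be\label{stat}
u\,Ric_g=D^2u,\qquad \Delta u=0 .
\ee
All solutions are smooth up to $\dm$, and mean curvature is computed with the normal pointing toward infinity. Bartnik data are a pair $(\g,H)$, where $\g$ is a smooth metric and $H$ is a smooth positive function on $S^2$.

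An AF metric $g$ on $M$ is an \emph{admissible extension} of $(\g,H)$ if its scalar curvature is nonnegative and integrable, it induces $\g$ on $\dm$, and $H_g\le H$ on $\dm$. The Bartnik mass $m_B(\g,H)$ is the infimum of the ADM masses of admissible extensions. One usually adds a condition excluding horizons. Everything below holds without such a condition. It also holds with any condition that is satisfied when $M$ is foliated by spheres of positive mean curvature, for instance that $\dm$ be outer-minimizing.

The extension conjecture asserts that $(\g,H)$ are the boundary data of a unique static vacuum solution. The minimization conjecture asserts that $m_B(\g,H)$ is attained by such a solution. Both need qualification: see Anderson--Jauregui \cite{AJ} and Anderson \cite{An3}, where determining their range of validity is posed as the basic open problem. Our main result is the following.

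\begin{theorem}\label{main}
Let $(\g,H)$ be arbitrary Bartnik data. For all sufficiently large $\la$ there is a static vacuum solution $(M,g_\la,u_\la)$ with the following properties.
\begin{enumerate}
\item The metric induced on $\dm$ is $\g$.
\item The mean curvature of $\dm$ satisfies $0<H_\la<\la H$, and $H_\la/\la\to H$ in $L^p(S^2)$ for every $p<\infty$ as $\la\to\infty$.
\item $(M,g_\la)$ is foliated, starting at $\dm$, by spheres of positive mean curvature.
\item $m(g_\la)/m_B(\g,\la H)\to1$ as $\la\to\infty$.
\end{enumerate}
\end{theorem}

Thus $g_\la$ is an admissible extension of $(\g,\la H)$, and to leading order the Bartnik mass may be computed using static vacuum extensions alone. By scaling, one may equally keep $H$ fixed and enlarge the surface. The leading term of the mass is explicit.

\begin{theorem}\label{mass}
For arbitrary Bartnik data there is a constant $C=C(\g,H)$ such that, for large $\la$,
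\be\label{massest}
-C\ \le\ m_B(\g,\la H)+\frac{\la^2}{8}\Big(\frac1{4\pi}\int_{S^2}H^{4/3}\,dA_\g\Big)^{3/2}\ \le\ \frac{C\la^2}{\log\la}.
\ee
\end{theorem}

\medskip

Existence theorems for \eqref{stat} with Bartnik data have so far been perturbative. Data near the Euclidean round sphere were treated by Miao \cite{M2} and Anderson \cite{An1}, and data near other Euclidean boundaries by An--Huang \cite{AH1}, \cite{AH3}. For data near generic surfaces in a given static solution see \cite{AH2}, and near Schwarzschild spheres see Alexakis--An--Ellithy--Huang \cite{AAEH} and Ellithy \cite{E}. An--Huang \cite{AH3} prove that a strictly stable solution minimizes the mass among nearby metrics. Axisymmetric data are studied numerically in \cite{CRS}.

The idea of rescaling $H$ in the exterior problem is taken from Anderson \cite{An2}, who builds on \cite{AK}. The main theorem of \cite{An2} states that for all $(\g,H)$ there is some $\la>0$ for which $(\g,\la H)$ has a static vacuum extension. The argument given there cannot be correct as it stands. Proposition 2.5 of \cite{An2} asserts that a modified boundary map is onto. Apply it to a non-round $\g$ and to constant modified mean curvatures tending to $0$. This gives solutions with $H\to0$ whose outer-minimizing radius tends to infinity, and the reasoning in the proof of Theorem 2.4 of \cite{An2} then forces $\g$ to be round.

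We therefore regard that statement as open, and we do not prove it: in Theorem \ref{main} the equality $H_\la=\la H$ is replaced by (2). Theorem \ref{main} does show that, for every $\g$, the functions $H$ for which the statement holds are $L^p$-dense among positive functions. It also applies to all large $\la$ and identifies the mass.

\medskip

The geometry behind these results is that of a singularity of negative mass. Let $\s$ be the unit round metric. In the Schwarzschild metric of mass $-\la^2/8$, a fixed graph $r=r(x)$ has induced metric close to $r^2\s$ and mean curvature close to $\la r^{-3/2}$. So, as $\la\to\infty$, such graphs produce the data for which $H^{4/3}\g$ is round.

To reach other data we perturb the Schwarzschild solution by an amount of order $1/\log\la$. Near the singularity the solution behaves like a Kasner metric at each point. A small shear therefore accumulates over the logarithmically long approach, and changes the boundary metric by an amount of order one. The momentum constraint forces the shear to be a trace-free Hessian. For a function $f$ on $(S^2,\s)$ put
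\be\label{Gf}
S_f=2\nabla^2f-(\Delta f)\,\s,\qquad \G_f=\s(e^{S_f}\,\cdot\,,\cdot),
\ee
where $S_f$ is regarded as a trace-free endomorphism. The metric $\G_f$ has the same area form as $\s$. We obtain the data for which $H^{4/3}\g$ is isometric to some $\G_f$. The main step is then a statement about surfaces, which says that the metrics $\G_f$ approximate every metric of area $4\pi$ from below, conformally.

\begin{theorem}\label{flex}
Let $\G$ be a smooth metric on $S^2$ of area greater than $4\pi$. Then there are a finite sum $f$ of spherical harmonics and a conformal diffeomorphism $\Psi:(S^2,\G_f)\to(S^2,\G)$ such that $\Psi^*\G>\G_f$ everywhere.
\end{theorem}

The proof cuts the round sphere into small pieces and rearranges them inside $(S^2,\G)$. The pieces are rejoined by thin layers in which $S_f$ is large.

Several ingredients come from earlier work. The constant in \eqref{massest} is that of the zero area singularities of Bray and Jauregui \cite{BJ}, and the lower bound follows the use of the Hawking mass by Robbins \cite{R}. The upper bound uses collars in the manner of Mantoulidis--Schoen \cite{MS} and of \cite{CCMM}. Our coordinates are modeled on those of Israel \cite{I}. The Kasner behavior is the static analogue of that found by Andersson--Rendall \cite{AR} for cosmological singularities.

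The three theorems are proved in Section 2. Section 3 discusses the obstacle to exact equality in (2), and lists some open problems.

\section{Proofs}

We first construct the static solutions. We use the following result of \cite[Theorems 1 and 2]{AAEH}. Take the exterior of a sphere of symmetry in a Schwarzschild metric of any mass. All Bartnik data that are $C^{2,\alpha}\times C^{1,\alpha}$ close to those of the sphere have a static vacuum extension close to Schwarzschild in $C^{2,\alpha}_{-q}$, $\frac12<q<1$. Among nearby solutions this extension is unique up to diffeomorphisms fixing the boundary, and the same uniqueness holds for the linearized problem. The extension is obtained by applying the implicit function theorem to a gauged form of the equations \cite{AH2}. Since that operator is real analytic, the extension depends real analytically on the data.

\begin{proposition}\label{deep}
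Let $f$ be a finite sum of spherical harmonics. For all large $T$ there is a static vacuum solution $(M,g,u)$, foliated by spheres of positive mean curvature, with the following properties. The leaves $\{t\}\times S^2$, $1\le t\le 2T$, form a collar of $\dm=\{t=2T\}$ on which $g=N^2dt^2+g_t$. As $T\to\infty$ one has $m(g)\to-1$ and, putting $t=T+\zeta$,
\be\label{lim}
\tfrac14e^{4T}g_{t}\to e^{-4\zeta}\G_f,\qquad \tfrac14e^{3T}N\to e^{-3\zeta}
\ee
in $C^\infty$ on compact subsets of $\bR\times S^2$.
\end{proposition}

\begin{proof}
With $h=u^2g$ and $\phi=\log u$, the equations \eqref{stat} become $Ric_h=2\,d\phi\otimes d\phi$ and $\Delta_h\phi=0$. Write $h=\rho^2dt^2+h_t$ and fix the gauge by requiring $dA_{h_t}=\rho\,dA_\s$. Let a prime denote $\partial_t$ and put $B=\frac12h_t^{-1}h_t'$. Then the system consists of the evolution equations
\be\label{evol}
B'=\rho^2(K\,I-2\nabla\phi\otimes d\phi)-\rho\nabla^2\rho,\qquad \phi''=-\rho\Div(\rho\nabla\phi),
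\ee
and the constraints
\be\label{cons}
\det B-\phi'^2=\rho^2(K-|\nabla\phi|^2),\qquad \Div\big(\rho^{-1}(B-(\tr B)I)\big)=2\rho^{-1}\phi'\,d\phi .
\ee
Here the Gauss curvature $K$ and all spatial operators refer to $h_t$. The Schwarzschild solution of mass $-1$ is
$$\phi=t,\qquad \rho=\rho_0=\sinh^{-2}t,\qquad h_t=\rho_0\s,\qquad B=-xI,\quad x=\coth t .$$
Spatial infinity is at $t=0$ and the singularity is at $t=\infty$.

\smallskip
\emph{Step 1: the linearized solution.} Let $Y$ be a spherical harmonic of degree $\ell\ge2$, and let $\nu=\ell(\ell+1)$. Consider the variation $\dot\phi=0$, $\dot h_t=\rho_0(-2p(t)Y\s+k(t)S_Y)$, for which $\dot\rho=-2\rho_0pY$. One has $\Div_\s S_Y=(2-\nu)\,dY$. Hence the linearizations of \eqref{evol} and \eqref{cons} reduce to
\begin{gather*}
p''+2xp'=\nu\rho_0p,\qquad \tfrac12\nu(\nu-2)k=(\nu+2)p+2xp'/\rho_0,\\
(\nu-2)k'=2p'+4xp,\qquad k''=2\rho_0p .
\end{gather*}
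The last two equations follow from the first two by differentiation. In the variable $x$ the first reads $(x^2-1)p_{xx}=\nu p$. It is solved by $p=\int_x^\infty Q_\ell$, where $Q_\ell$ is the Legendre function of the second kind, and the second equation then defines $k$.

As $t\to0$ both $p$ and $k$ are $O(t^\ell)$, so the variation is asymptotically flat. As $t\to\infty$, one has $p\to1/\nu$, $p'=O(te^{-2t})$ and $k'=4/(\nu(\nu-2))+O(te^{-2t})$. Harmonics of degree at most $1$ do not contribute to $S_f$. By superposition we obtain an AF linearized solution with
\be\label{lin}
\dot\phi=0,\qquad 2\dot B=S_f+O(te^{-2t}).
\ee

\smallskip
\emph{Step 2: the outer region.} Say that a tensor field on $S^2$ has degree $\le d$ if its rotations span a sum of irreducible representations of $SO(3)$ of spin at most $d$. Degrees add under tensor products and are not increased by contraction or by $\nabla^\s$. Bernstein's inequality gives $\|\nabla^\s w\|\le C(d+1)\|w\|$ in the sup norm.

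Let $b_0$ be the Bartnik data of the Schwarzschild sphere $t=1$, and let $\dot b$ be their variation under the solution of Step 1. Then $\dot b$ lies in the finite dimensional space $V$ of variations of degree $\le d$, for some $d$. For small $b\in V$, the result quoted above gives a static vacuum solution on $\{t\le1\}$ with data $b_0+b$. Its Cauchy data $(h_t,B,\phi,\phi')$ at $t=1$ are analytic in $b$. By uniqueness they are also $SO(3)$-equivariant in $b$, so their Taylor term of order $n$ has degree $\le nd$.

Now take $b=\e\dot b$. The Cauchy data are then convergent power series in $\e$ whose $n$-th coefficients have degree $\le nd$. By uniqueness for the linearized problem, the first coefficients are those of Step 1.

\smallskip
\emph{Step 3: continuation to all $t\ge1$.} Write $h_t=\rho_0\,\s(G\,\cdot,\cdot)$, $B=-xI+\beta$ and $\phi=t+\varphi$, and put $D=\sqrt{\det G}$ and $v=(\beta,\varphi')$. Then \eqref{evol} takes the form
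\be\label{sys}
G'=2G\beta,\qquad D'=D\tr\beta,\qquad v'=\rho_0\,\mathcal F .
\ee
Here $\mathcal F$ is a polynomial in $G^{\pm1},D,\varphi$ and their $\s$-covariant derivatives. It has at most two derivatives in each monomial, and it vanishes at the Schwarzschild solution.

We solve \eqref{sys} as a formal power series in $\e$, with the Cauchy data of Step 2. The $n$-th coefficient solves a linear ordinary differential equation in the space of tensors of degree $\le nd$, so it exists for all $t\ge1$. To prove convergence we use majorants. For $w=\sum w_n\e^n$ let $[w]=\sum\|w_n\|z^n$, and let $\ll$ denote inequality of all coefficients. Put
$$U(t,z)=U_0(z)+\int_1^t[v]\,dt,$$
where $U_0$ is a convergent series without constant term that majorizes $G^{\pm1}-I$, $D-1$ and $\varphi$ at $t=1$. By Gronwall's inequality, $[G^{\pm1}]$, $[D]$ and $[\varphi]$ are all $\ll e^{CU}$. By Bernstein's inequality, $[\nabla^\s w]\ll Cz\partial_z[w]$ for each of these series. Hence, for a constant $C$ depending only on $d$,
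\be\label{maj}
[v']\ll Ce^{-2t}(z\partial_z)^2e^{CU}=C^2e^{-2t}\,z\partial_z\big(e^{CU}z\partial_zU\big).
\ee

Fix $\delta=1/(16C)$ and $A=4C$, with $C\ge1$. Put
$$R(t)=R_0\exp\Big(A\int_1^te^{-s/2}ds\Big),\qquad \Theta=\sum_{n\ge1}n^{-2}R(t)^nz^n .$$
The function $R$ is increasing and bounded, and $\Theta^2\ll16\,\Theta$. Choose $R_0$ so large that $[v]+z\partial_zU_0\ll\delta A^{-1}\Theta$ at $t=1$. We claim that $[v]\ll\delta\Theta$ for all $t\ge1$.

Suppose this holds for the coefficients of order $\le n$ up to time $t$. Note that $n\int_1^tR^n\le A^{-1}e^{t/2}R(t)^n$. Therefore, up to order $n$,
$$U\ll\delta t\,\Theta,\qquad z\partial_zU\ll2\delta A^{-1}e^{t/2}\Theta,\qquad \Theta\,e^{CU}\ll e^{16C\delta t}\Theta=e^t\Theta .$$
Then \eqref{maj} gives
$$\|v_n'\|\le2C^2\delta A^{-1}e^{-t/2}n^{-1}R^n=\tfrac18\,\delta\,n^{-2}(R^n)' .$$
Integrating, $\|v_n(t)\|\le\frac12\delta n^{-2}R(t)^n$. The claim follows by continuity in $t$ and induction on $n$.

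Thus for small $\e$ the series for $v$ converges in each $C^j(S^2)$, uniformly in $t\ge1$, and we obtain a smooth solution of \eqref{evol}. By the Bianchi identity, the errors in \eqref{cons} satisfy a homogeneous linear evolution system, and they vanish at $t=1$. Their lowest nonzero Taylor coefficient would have finite degree and would solve a homogeneous linear ordinary differential equation with zero initial value. Hence they vanish identically. The inner and outer solutions have the same Cauchy data at $t=1$. These determine all normal derivatives there, so the two solutions join smoothly.

\smallskip
\emph{Step 4: the limit.} By \eqref{lin} and the uniform convergence just proved,
$$2\beta=\e S_f+O(\e te^{-2t}+\e^2),\qquad \varphi'=O(\e^2)$$
in each $C^j(S^2)$. Take $\e=1/T$. Integrating \eqref{sys} over $1\le t\le2T$ gives
$$G=e^{tS_f/T}+O(1/T),\qquad D=1+O(1/T),\qquad \varphi=O(1/T).$$
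By \eqref{sys}, all $t$-derivatives of these quantities tend to $0$. Since $g_t=e^{-2\phi}h_t$, $N=e^{-\phi}\rho_0D$ and $\rho_0\sim4e^{-2t}$, this proves \eqref{lim}.

The leaf $\{t\}\times S^2$ has mean curvature $(2\phi'-\tr B)/N$, which is positive. The outer region tends to Schwarzschild in $C^{2,\alpha}_{-q}$, so its coordinate spheres also have positive mean curvature. Finally, $4\pi m(g)$ is the flux of $\nabla u$ through $\{t=1\}$, so $m(g)\to-1$.
\end{proof}

Next we place a boundary with exactly the required metric inside these solutions.

\begin{proposition}\label{exact}
Let $(\g,H)$ be Bartnik data such that $H^{4/3}\g$ is isometric to $\G_f$, where $f$ is a finite sum of spherical harmonics. Then for all large $\la$ there is a static vacuum solution satisfying (1) and (3) of Theorem \ref{main}, such that $H_\la/\la\to H$ in $C^\infty$ and $m(g_\la)/\la^2\to-\frac18$.
\end{proposition}

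\begin{proof}
We may assume $H^{4/3}\g=\G_f$. Put $\la=2e^T$ and multiply the metric of Proposition \ref{deep} by $\la^4/64$. Call the result $g_\la$. Its mass is $-\frac18\la^2(1+o(1))$.

Let $\vartheta=\frac13\log H$, fix $Z>\max|\vartheta|$, and let $\mathcal Z=[-Z,Z]\times S^2$, with first coordinate $\zeta$. By \eqref{lim}, on $\mathcal Z$,
\be\label{resc}
g_\la=16\la^{-2}\big(e^{-6\zeta}+o(1)\big)d\zeta^2+\big(e^{-4\zeta}\G_f+o(1)\big),
\ee
with errors tending to $0$ in $C^\infty$. So $g_\la$ converges to the degenerate tensor $g_\infty=e^{-4\zeta}\G_f$. The graph $X_\infty(y)=(\vartheta(y),y)$ satisfies $X_\infty^*g_\infty=\g$.

We claim that there are embeddings $X_\la\to X_\infty$ in $C^\infty$ with $X_\la^*g_\la=\g$. Consider the smooth tame map
$$\mathcal P(X,q)=(X^*q,\,q),$$
defined for maps $X:S^2\to\mathcal Z$ near $X_\infty$ and symmetric tensors $q$ on $\mathcal Z$ near $g_\infty$. Since $X^*q$ is positive definite, there is a unique vector field $n$ along $X$ that is $q$-orthogonal to the surface and has $d\zeta(n)=1$. At $(X_\infty,g_\infty)$ it equals $\partial_\zeta$. Under the variation $dX(W)+w\,n$ of $X$, the tensor $X^*q$ changes by
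\be\label{linemb}
\mathcal L_W(X^*q)+w\,\mathcal A,\qquad \mathcal A=X^*(\mathcal L_nq).
\ee
At $(X_\infty,g_\infty)$ one has $\mathcal A=-4\g$.

Modulo multiples of $\mathcal A$, \eqref{linemb} is therefore a first order operator $\mathcal D$ on $W$ that is close to the conformal Killing operator of $\g$. That operator is elliptic, and on $S^2$ it is surjective. Hence $\mathcal D^*(\mathcal D\mathcal D^*)^{-1}$ is a smooth tame family of right inverses of $\mathcal D$, and $w$ is then found algebraically. It follows that the derivative of $\mathcal P$ has a smooth tame family of right inverses. By the Nash--Moser theorem \cite[III.1.1.3]{Ha}, $\mathcal P$ has a smooth local right inverse through $(X_\infty,g_\infty)$. Applying it to $(\g,g_\la)$ proves the claim.

The image of $X_\la$ is a graph $\zeta=\vartheta_\la$ with $\vartheta_\la\to\vartheta$ in $C^\infty$. Let $M$ be the region between this graph and infinity. By \eqref{resc}, a graph $\zeta=\psi$ has mean curvature $\la(e^{3\psi}+o(1))$, uniformly for $\psi$ in bounded subsets of $C^\infty$. This gives $H_\la/\la\to e^{3\vartheta}=H$. It also shows that the graphs interpolating linearly between $\vartheta_\la$ and $-Z$ have positive mean curvature, which gives (3).
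\end{proof}

\medskip

We turn to Theorem \ref{flex}. An orientation preserving conformal embedding $F$ of part of $(S^2,\s)$ into $(S^2,\G)$ is called \emph{expanding} if $F^*\G>\s$. We write $F^*\G=|F'|^2\s$.

\begin{lemma}\label{pack}
Suppose $\G$ has area greater than $4\pi$. Then there are disjoint closed discs $P_1,\dots,P_k\subset S^2$ with smooth boundaries, none of which is a round circle, with the following property. Let $P_0$ be the closure of their complement. Then there are expanding maps $F_i$, defined near $P_i$ for $0\le i\le k$, such that the sets $F_i(P_i)$ are disjoint and their complement is a disjoint union of annuli $A_1,\dots,A_k$, where $A_i$ is bounded by $F_0(\partial P_i)$ and $F_i(\partial P_i)$.
\end{lemma}

\begin{proof}
Remove two small polar caps from $(S^2,\s)$, and subdivide the rest by a square grid of mesh $2\pi/j$ in Mercator coordinates. We call the closed squares and the two caps the cells $C_i$. If the caps are small enough, they have disjoint expanding embeddings into a disc in $(S^2,\G)$ whose complement still has area greater than $4\pi$.

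As $j\to\infty$, each remaining cell is conformal to a Euclidean square by a map with bi-Lipschitz constant tending to $1$. Enlarge these squares slightly, so that their side lengths take only finitely many values $l_\alpha/j$, with $l_\alpha$ independent of $j$. We can do this while keeping their total area below the available area by a fixed amount. Cover all but a small part of the available region by finitely many disjoint, nearly isometric conformal charts. Assign to each value $l_\alpha$ a group of charts with enough area for the squares of that size. For large $j$ these squares fit disjointly into their charts, along a grid. This gives expanding maps $F_i$, defined near the cells $C_i$, with the sets $F_i(C_i)$ disjoint.

Let $\mathcal N=\bigcup\partial C_i$. Choose an orientation preserving diffeomorphism $\Xi$ of $S^2$ that maps a disc in the interior of each $C_i$ onto a neighborhood of $F_i(C_i)$. We modify $\Xi$ by an isotopy supported near $\mathcal N$. First make it conformal and expanding on small closed discs about the vertices. Then make the image of each edge oscillate until it is long enough, and reparametrize it so that its speed exceeds $1$.

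Let $\mathcal K$ be the union of $\mathcal N$ and the vertex discs. We use Mergelyan's theorem in its $C^1$ form \cite{FFW}: on a finite union of disjoint closed discs and of smooth arcs attached transversally, a $C^1$ function that is holomorphic in the interior is a $C^1$ limit of functions holomorphic in a neighborhood. It gives a holomorphic map $F_0$, defined near $\mathcal K$ and $C^1$ close to $\Xi$ on $\mathcal K$. Then $F_0$ is injective on $\mathcal K$ with $|F_0'|>1$ there, so it is an expanding embedding of a neighborhood of $\mathcal K$. The set $F_i(C_i)$ lies inside the face of $F_0(\mathcal N)$ bounded by $F_0(\partial C_i)$. It remains to take for $P_i$ a sufficiently large smooth disc in the interior of $C_i$ whose boundary is not a circle.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{flex}}]
The conclusion is open in $f$ for the $C^\infty$ topology, so it suffices to find a smooth $f$. We take the pieces of Lemma \ref{pack} and construct functions $f=f_\e$ supported in fixed disjoint collars of the curves $\partial P_i$. The construction is the same for each curve, so we describe it for one.

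\smallskip
\emph{Step 1: coordinates.} Let $(s,n)$ be Fermi coordinates about the curve, with $s\in\bR/l\bZ$. Thus
$$\s=dn^2+J^2ds^2,\qquad J=\cos n+\kappa(s)\sin n,$$
and $\kappa$ is not constant. Let $F_-$ and $F_+$ be the expanding maps on the sides $n\le0$ and $n\ge0$, and let $A$ be the annulus between their images.

Choose a function $y:\bar A\to[0,1]$ without critical points, equal to $0$ on the boundary of the image of $F_-$ and to $1$ on that of $F_+$. Transport the parameter $s$ from $y=0$ along the gradient lines of $y$, and call the result $\xi$. Then, for a smooth function $b>0$,
\be\label{ann}
\G|_A\ \text{ is conformal to }\ d\xi^2+b(\xi,y)^2dy^2 .
\ee
The point $F_+(s,0)$ has coordinates $(\xi,y)=(\chi(s),1)$, where $\chi$ is an orientation preserving diffeomorphism of the circle. Lift $\chi$ to $\bR$ and put
$$\theta(s)=\chi(s)-s+\theta_0 .$$
Here $\theta_0\in l\bZ$ is chosen so large that $0.9\le\theta/\theta_0\le1.1$.

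Since $\kappa$ is not constant, there is a periodic function $f_0$ with $\oint(1+\kappa f_0')\,ds=0$. Hence there is a periodic function $f_1$ with
\be\label{f01}
f_1'-\kappa f_0'+\partial_s\int_0^1\log b(s,y)\,dy=1 .
\ee

\smallskip
\emph{Step 2: the function $f$.} Let $L=\frac32\log(1/\e)$ and $w=\e\theta_0/L$. Define $f$ on the collar by $f=\e f_0$ and $f_n=\e f_1$ for the values at $n=0$, together with
\be\label{fnn}
f_{nn}=\begin{cases}\log\big(b(s,n/\e)/\e\big)& \text{for }0<n<\e\quad\text{(zone I)},\\[2pt]
L\,\theta(s)/\theta_0&\text{for }\e<n<\e+w\quad\text{(zone II)},\\[2pt]
0&\text{otherwise}.\end{cases}
\ee
Multiply $f$ by a fixed cutoff function of $n$, equal to $1$ near $n=0$. Outside the two zones, $S_f=O(\e L)$ in $C^\infty$. We smooth the three jumps of $f_{nn}$ in Step 4.

In the frame $(\partial_n,J^{-1}\partial_s)$ write $S_f=\begin{pmatrix}\tau&c\\c&-\tau\end{pmatrix}$. Near the curve,
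$$\tau=f_{nn}+O(\e L),\qquad c=2J^{-1}\big(f_{ns}-J^{-1}J_nf_s\big).$$
Put $v=\sqrt{\tau^2+c^2}$. Since $e^{S_f}=\cosh v+S_f\sinh v/v$ has determinant $1$,
\be\label{Emu}
\G_f=E\,(J\,ds+\mu\,dn)^2+\frac{dn^2}{E},\qquad E=e^{-v}+\frac{c^2\sinh v}{v(v+\tau)},\qquad \mu=\frac{c\sinh v}{vE}.
\ee
In Steps 2 and 3, all estimates also hold after any fixed number of $s$-derivatives.

In zone I, put $y=n/\e$. There $c=O(\e)$ and $e^v=\e^{-1}(b+o(1))$. The first term of $E$ exceeds the second by a factor of order at least $L^2$. Therefore
\be\label{zoneI}
E=\e\,\big(b^{-1}+o(1)\big),\qquad \e\mu=O(1/L).
\ee

In zone II, put $q=(n-\e)/w\in[0,1]$. By \eqref{f01},
$$c=2\e\,\big(1+q\theta'+o(1)\big),\qquad\text{where}\quad 1+q\theta'=1-q+q\chi'>0 .$$
Also $e^v$ lies between constant multiples of $\e^{-1.35}$ and $\e^{-1.65}$. Now the second term of $E$ exceeds the first by a power of $1/\e$, so $\mu=(1+o(1))(v+\tau)/c$. Each $s$-derivative of $E^{\pm1}$ costs at most a factor $L$. Therefore
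\be\label{zoneII}
E=O(\e^{1/4}),\qquad \frac wE=O(\e^{1/4}),\qquad \partial_s\log E=O(L),\qquad w\mu=\frac{\theta}{1+q\theta'}+o(1).
\ee

\smallskip
\emph{Step 3: a chart across the layer.} Let $\xi$ be the circle valued function that equals $s$ at the end $n=-n_0$ of the collar and is constant along the curves $ds/dn=-\mu/J$. These are the $\G_f$-orthogonal trajectories of the curves $n=const$.

By \eqref{zoneI}, $\xi=s+o(1)$ up to the end of zone I. By \eqref{zoneII}, the equation of the trajectories in zone II tends to $(1+q\theta')\,ds+\theta\,dq=0$, whose solutions are the level curves of $s+q\theta(s)$. So $\xi=s+q\theta(s)+o(1)$ in zone II, and $\xi=\chi(s)+o(1)$ beyond it. In particular $\xi_s$ is bounded above and away from zero.

In the coordinates $(\xi,n)$ define
$$\beta=\frac{\xi_s}{JE},\qquad \eta=\int_{-n_0}^n\beta\,dn,\qquad a_\e=\partial_\xi\eta=\int_{-n_0}^n\partial_\xi\beta\,dn .$$
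Then $(\xi,\eta)$ is a chart on the collar, and by \eqref{Emu},
\be\label{chart}
\G_f=\omega_\e^2\big(d\xi^2+(d\eta-a_\e\,d\xi)^2\big),\qquad \omega_\e=J\sqrt E/\xi_s .
\ee

Perform the same construction in $(S^2,\G)$. Use the annulus formed by $A$ and the images under $F_\pm$ of the two halves of the collar, foliated by the images of the curves $n=const$ and by the level curves of $y$. We obtain a bi-Lipschitz chart in which
\be\label{chart0}
\G=\omega_0^2\big(d\xi^2+(d\eta-a_0\,d\xi)^2\big),
\ee
with $a_0$ and $\omega_0>0$ Lipschitz. In this construction:
\begin{itemize}
\item on the side of $F_-$, one has $\xi=s$, $\beta\,dn=dn/J$ and $\omega_0=J|F_-'|$;
\item on $A$, the form $\beta\,dn$ is replaced by $b\,dy$, by \eqref{ann};
\item on the side of $F_+$, one has $\xi=\chi(s)$, $\beta\,dn=\chi'dn/J$ and $\omega_0=J|F_+'|/\chi'$.
\end{itemize}
By \eqref{zoneI}, $\beta\,dn=(b+o(1))\,dy$ in zone I. By \eqref{zoneII}, zone II contributes $O(\e^{1/4})$ to $\eta$ and to its $\xi$-derivatives. Hence $a_\e\to a_0$ uniformly as functions of $(\xi,\eta)$.

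Moreover $\partial_\eta a_\e=\partial_\xi\log\beta$. This is bounded outside zone II. In zone II it is $O(L)$, and that zone has $\eta$-width $O(\e^{1/4})$. The $\xi$-derivative of $a_\e$ at fixed $\eta$ is $\int\partial_\xi^2\beta\,dn-a_\e\partial_\eta a_\e$. Thus $a_\e$ is bounded in $W^{1,4}$, and so
\be\label{hold}
a_\e\to a_0\quad\text{in }C^{1/8}.
\ee

\smallskip
\emph{Step 4: smoothing.} At each of the three jumps in \eqref{fnn}, interpolate smoothly between the two expressions, by a convex combination over an $n$-interval of length $w'$. For fixed $\e$, the quantities $\mu$, $E^{\pm1}$ and their $s$-derivatives are bounded on these intervals independently of $w'$. So if $w'$ is small enough in terms of $\e$, the intervals contribute $o(1)$ to $\xi$, to $\eta$, to their tangential derivatives of order at most three, and to the $W^{1,4}$ norm of $a_\e$. Thus \eqref{hold} persists.

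On these intervals $c=O(\e)$ and $-o(1)\le\tau\le1.65\log(1/\e)+O(1)$. The second term of $E$ in \eqref{Emu} equals $(1-\tau/v)\sinh v$, and it tends to $0$ in this range. Hence $E\le1+o(1)$ there, and $E=o(1)$ on the middle interval.

\smallskip
\emph{Step 5: conclusion.} Cover $(S^2,\G_f)$ by the charts \eqref{chart} and by the pieces $P_i$ with thinner fixed collars removed. Cover $(S^2,\G)$ by the charts \eqref{chart0} and by the corresponding maps $F_i^{-1}$. The transition maps of the first atlas converge to those of the second. By \eqref{hold}, the conformal structures converge in $C^{1/8}$ in these charts. We now use the continuous dependence of solutions of the Beltrami equation on the coefficient \cite{AB}, together with Schauder estimates. They give conformal diffeomorphisms $\Psi_\e:(S^2,\G_f)\to(S^2,\G)$ that converge in $C^1$ to the identity in these charts. Each $\Psi_\e$ is smooth, since both metrics are smooth.

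Outside the zones and the interpolation intervals, the ratio $\Psi_\e^*\G/\G_f$ is uniformly close to $|F_i'|^2>1$. On the collars it equals $(\omega_0^2+o(1))/\omega_\e^2$. In the two zones and on the middle interval $\omega_\e\to0$ uniformly, so there the ratio tends to infinity. On the first and last intervals $E\le1+o(1)$, so there it is at least $|F_\mp'|^2-o(1)$. Hence $\Psi_\e^*\G>\G_f$ everywhere when $\e$ is small.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{mass}}]
Let $\G=H^{4/3}\g$, and let $|\G|$ denote its area. For a path of metrics $\G_r$ on $S^2$ with a fixed area form, the metric
\be\label{collar}
\frac{dr^2}{V(r)}+r^2\G_r\qquad\text{has scalar curvature}\qquad \frac{2}{r^2}\big(K_{\G_r}-(rV)'\big)-\frac V4|\partial_r\G_r|^2 ,
\ee
and its level spheres have mean curvature $2\sqrt V/r$.

By uniformization and Moser's theorem, $\G$ can be joined to a metric of constant curvature by a smooth path with fixed area form. The same is true of metrics near $\G$, with uniform bounds. Fix a constant $k<0$ below the Gauss curvatures of all these paths.

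For large $\mu$, let $V=k+2\mu/r$ and $r_*=H^{-2/3}$, and define
$$\G^\mu=r_*^{-2}\Big(\g-\frac{dr_*\otimes dr_*}{V(r_*)}\Big)=\G+O(1/\mu).$$
The metric $dr^2/V+r^2\G^\mu$ has nonnegative scalar curvature. In it the graph $r=r_*$ has induced metric exactly $\g$, and mean curvature
\be\label{Hgraph}
\sqrt{8\mu}\,H\,\big(1+O(1/\mu)\big).
\ee

\smallskip
\emph{Lower bound.} Take $8\mu=\la^2+C$, with $C$ so large that \eqref{Hgraph} exceeds $\la H$. Fix $r_0\in(0,\min r_*)$, and attach the region $r_0\le r\le r_*$ to an arbitrary admissible extension $(M,g)$ of $(\g,\la H)$. The jump in mean curvature has the sign required in Miao's smoothing \cite{M1}. So the union is approximated by smooth AF metrics of nonnegative scalar curvature, whose masses tend to $m(g)$ and whose boundary data tend to those of $\Sigma=\{r=r_0\}$. The Hawking mass of $\Sigma$ is
$$m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int_\Sigma H^2\Big)=-\mu\Big(\frac{|\G|}{4\pi}\Big)^{3/2}+O(1)<0 .$$

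On $\bR^3\setminus B^3$ with nonnegative scalar curvature, the ADM mass is at least the Hawking mass of the minimizing hull of the boundary, by Huisken--Ilmanen \cite{HI}. Passing to the hull increases neither the area nor $\int H^2$, so it does not decrease a negative Hawking mass. Hence $m(g)\ge m_H(\Sigma)$, which is the first inequality in \eqref{massest}.

\smallskip
\emph{Upper bound.} Take $8\mu=\la^2-C$, so that \eqref{Hgraph} is less than $\la H$. Fix $r_1>\max r_*$ and use the metric above for $r_*\le r\le r_1$. Continue it in the form \eqref{collar}, letting $\G_r$ run along the path from $\G^\mu$ to a metric of constant curvature $K_\infty=4\pi/|\G^\mu|$. We arrange that $\partial_r\G_r$ is supported in $(r_1,\la)$ and that $|\partial_r\G_r|\le C/(r\log\la)$. Define $V$ for $r\ge r_1$ by
$$(rV)'=k(r)-\frac{C_1\psi(r)}{\log^2\la}\,V .$$
Here $\psi$ is a cutoff function supported in $(r_1,\la)$ and equal to $1$ on the support of $\partial_r\G_r$. The function $k(r)$ equals $k$ for $r\le\la$, and increases smoothly to the constant value $K_\infty$ for $r\ge2\la$.

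For $r\le2\la$ one finds $rV=2\mu(1+O(1/\log\la))>0$. If $C_1$ is large, the scalar curvature in \eqref{collar} is nonnegative. For $r\ge2\la$ the metric is Schwarzschild, of mass $-\mu K_\infty^{-3/2}(1+O(1/\log\la))$. The extension is foliated by spheres of positive mean curvature, namely the level spheres of $r$ and the graphs interpolating between $r_*$ and $r_1$. This proves the second inequality.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Fix $\delta>0$, and choose the constant $c>0$ so that $\G=(cH)^{4/3}\g$ has area $4\pi(1+\delta)$. By Theorem \ref{flex} there is a smooth function $H_\delta$, with $0<H_\delta<H$, such that $(cH_\delta)^{4/3}\g$ is isometric to some $\G_f$. Since $\G_f$ has area $4\pi$,
$$\int H_\delta^{4/3}\,dA_\g=(1+\delta)^{-1}\int H^{4/3}\,dA_\g .$$
As $H_\delta<H$, it follows that $H_\delta\to H$ in measure as $\delta\to0$, and hence in every $L^p$ with $p<\infty$.

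Apply Proposition \ref{exact} to the data $(\g,cH_\delta)$, with parameter $\la/c$. For all large $\la$ we obtain solutions satisfying (1) and (3), for which $H_\la/\la\to H_\delta$ uniformly. In particular $0<H_\la<\la H$ for large $\la$. Their masses satisfy
$$\frac{m(g_\la)}{\la^2}\to-\frac1{8c^2}=-\frac{1}{8(1+\delta)^{3/2}}\Big(\frac1{4\pi}\int H^{4/3}\,dA_\g\Big)^{3/2}.$$
Now let $\delta$ tend to $0$ sufficiently slowly as $\la\to\infty$. This gives (2), and (4) follows from Theorem \ref{mass}.
\end{proof}

\section{Discussion}

Proposition \ref{exact} gives smooth convergence of $H_\la/\la$ whenever
\be\label{limit}
H^{4/3}\g\ \text{ is isometric to }\ \G_f .
\ee
One may regard \eqref{limit} as the Bartnik problem at $\la=\infty$. The following remarks on it are heuristic and were not used above.

Normalize $\G=H^{4/3}\g$ to have area $4\pi$. Then \eqref{limit} is the Euler--Lagrange equation of the functional
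$$\psi\mapsto\int_{S^2}\big|\log(\s^{-1}\psi^*\G)\big|^2\,dA_\s$$
on area preserving maps $\psi:(S^2,\s)\to(S^2,\G)$. This is the logarithmic strain energy of incompressible elasticity. If the principal stretches of $\psi$ are $e^{\pm a}$, the equation is elliptic only while $a\tanh a<1$. So although the Bartnik problem is elliptic for each $\la$, its limit changes type when $\G$ is far from round. The thin layers in the proof of Theorem \ref{flex} exploit this, and resemble slip lines in a solid. The same loss of ellipticity suggests that an exact solution will not follow from a perturbation argument.

\medskip

{\bf Question:} Does $(\g,\la H)$ have a static vacuum extension for some large $\la$, for all $(\g,H)$? Can one at least arrange that $H_\la/\la\to H$ uniformly?

\medskip

In our solutions $H_\la/\la$ is much smaller than $H$ on the annuli of Lemma \ref{pack}, so the construction does not answer the second part.

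Next, the error $\la^2/\log\la$ in \eqref{massest} is the cost of deforming $\G$ to a round metric along one fixed path. Paths that concentrate their shear in thin layers should cost less.

\medskip

{\bf Question:} Is the error in \eqref{massest} bounded by $\la^{2-c}$ for some $c>0$? Is the infimum $m_B(\g,\la H)$ attained for large $\la$?

\medskip

Finally, all the solutions constructed here have negative mass, as they must by (4) and Theorem \ref{mass}. Data that bound a compact region of nonnegative scalar curvature have $m_B\ge0$, by the positive mass theorem with corners \cite{M1}, and so lie outside this regime. The transformation $(g,u)\mapsto(u^4g,u^{-1})$ preserves \eqref{stat} and reverses the sign of the mass. It turns the solutions of Proposition \ref{deep} into solutions of positive mass with $u$ small on the boundary. It would be interesting to know how much of the flexibility in Theorem \ref{flex} survives for data of positive Bartnik mass.

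\end{document}
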